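\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}_p}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
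\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title[Admissible loci without the monodromy theorem]{Admissible loci in rigid analytic families without the $p$-adic monodromy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a family of representations of the Galois group of a $p$-adic field over an affinoid algebra $A$, possibly non-reduced. We give short proofs of Bellovin's theorems that the Hodge--Tate, de Rham, semi-stable and crystalline loci with bounded weights are closed subspaces of $\Sp(A)$, and that the period isomorphisms interpolate over them. The proofs use no monodromy theorem, no $(\varphi,\Gamma)$-modules and no integral $p$-adic Hodge theory. Instead we adjoin to $A$ the coefficients of the characteristic polynomial of Frobenius, recover the periods by a geometric series, and then show that nothing has been adjoined. We also give a short proof of her description of the functors $\D_\ast(V)$ by $(\varphi,\Gamma)$-modules.
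\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be a finite extension of $\Q_p$, let $A$ be a $\Q_p$-affinoid algebra, and let $V$ be a finite projective $A$-module of rank $d$ on which $\Gal_K$ acts continuously and $A$-linearly. For $\ast\in\{\HT,\dR,\st,\cris\}$, let $\B_\ast$ be Fontaine's period ring and put $F=\B_\ast^{\Gal_K}$. We have an $F\otimes A$-module $\D_\ast(V)=(\B_\ast\hotimes V)^{\Gal_K}$ and a comparison map
\[
\alpha_V:(\B_\ast\hotimes A)\otimes_{F\otimes A}\D_\ast(V)\longrightarrow\B_\ast\hotimes V.
\]
An \emph{artinian point} of $A$ is a homomorphism $x:A\to B$ to a finite $\Q_p$-algebra. It gives an ordinary $p$-adic representation $V_x=V\otimes_AB$, and one wants to know how much of Fontaine's theory passes from the $V_x$ to $V$. Berger and Colmez~\cite{bc} answered this for reduced $A$, and Bellovin~\cite{bel} in general. We give new proofs of the following three theorems from the introduction of~\cite{bel}. The notation in the first is recalled in Section~\ref{sec:functors}.

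\begin{thm}\label{thm:functors}
For $n$ sufficiently large,
\begin{enumerate}
\item $\D_{\HT}(V)=\bigoplus_{i\in\Z}(t^i\D_{\Sen}^{K_n}(V))^{\Gamma_K}$ inside $\B_{\HT}\hotimes V$;
\item $\D_{\dR}(V)=\D_{\dif}^{K_n}(V)^{\Gamma_K}$ inside $\B_{\dR}\hotimes V$;
\item $\D_{\st}(V)=(\D^\dagger_{\log}(V)[1/t])^{\Gamma_K}$ and $\D_{\cris}(V)=(\D^\dagger_{\rig}(V)[1/t])^{\Gamma_K}$ inside $(\Bt^\dagger_{\log}\hotimes V)[1/t]$.
\end{enumerate}
\end{thm}

The other two are our main subject. Fix $\ast$ and integers $a\le b$. Call an artinian point $x$ \emph{good} if the $\Q_p$-representation $V_x$ is $\B_\ast$-admissible and its Hodge--Tate weights lie in $[a,b]$.

\begin{thm}\label{thm:locus}
There is a quotient $A_\ast^{[a,b]}$ of $A$ such that an artinian point of $A$ is good exactly when it factors through $A_\ast^{[a,b]}$.
\end{thm}

\begin{thm}\label{thm:pointwise}
If every artinian point of $A$ is good, then
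\begin{enumerate}
\item $\D_\ast(V)$ is finite projective of rank $d$ over $F\otimes A$;
\item $\alpha_V$ is an isomorphism;
\item $\D_\ast(V)\otimes_AA'=\D_\ast(V\otimes_AA')$ for every map of $\Q_p$-affinoid algebras $A\to A'$.
\end{enumerate}
\end{thm}

The difficult cases are $\ast\in\{\st,\cris\}$. In~\cite{bc} and~\cite{bel}, one embeds $A$ in a product of finite algebras over large discretely valued fields. One then applies the $p$-adic monodromy theorem with coefficients in these fields, descends to $A$, and studies the resulting action of inertia. The extensions of this theory by Liu~\cite{liu} and, recently, by Mikami~\cite{mikami} also pass through the monodromy theorem over such fields. A second approach, due to Kisin~\cite{kisin08} for deformation rings and extended by Wang-Erickson~\cite{we}, rests on moduli of Breuil--Kisin modules.

Our route is more direct. By the theorems of Sen and Tate, the family is de Rham, and we have to show that its de Rham periods are semi-stable or crystalline. This takes two steps.

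First, if the specializations of a period satisfy a polynomial equation in Frobenius whose coefficients vary analytically, then a geometric series exhibits the period as a semi-stable or crystalline one (Proposition~\ref{prop:frob}). We obtain such an equation by adjoining to $A$ the coefficients of the characteristic polynomials of Frobenius at the good points. The result is an affinoid algebra $R\supset A$.

Second, every artinian point of $R$ is now good. So the new coordinates are determined by the underlying point of $A$, and the bound on the weights keeps them away from the boundary of the polydisc in which they lie. These two properties force $R=A$ (Lemma~\ref{lem:closed}).

\begin{remark}
The first step is modelled on Kisin's study of $(\B_{\cris}^+\hotimes R)^{\varphi=Y}$ inside $(\B_{\dR}^+/t^k)\hotimes R$ in~\cite[\S3]{kisin03}, which Nakamura~\cite{nakamura} extended to general $K$. Polynomial equations for semi-stable periods appear in~\cite{liu}, following Skinner and Urban. In these works the eigenvalue or polynomial is part of the data. We do not know an earlier use of the second step to dispense with it. Our coordinates on $\B_{\dR}^+$ are due to Colmez~\cite{colmez} and are also used in~\cite{bc,bel}. In the Hodge--Tate case we essentially follow~\cite[\S5.1]{bc}. In the de Rham case we work directly with the cohomology of $\B_{\dR}^+$, as Shah~\cite{shah} does.
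\end{remark}

\begin{remark}
For $\ast\in\{\HT,\dR\}$, the paper~\cite{bel} also proves flat base change for non-admissible families and stratifies $\Sp(A)$ by ranks of modules of periods. We neither use nor reprove those results.
\end{remark}

\subsection{Structure of this paper}

Section~\ref{sec:prelim} contains three elementary lemmas, and Section~\ref{sec:frob} carries out the first step above. Section~\ref{sec:functors} proves Theorem~\ref{thm:functors}, reducing its third part to Berger's theorem for a single representation. Section~\ref{sec:loci} proves Theorems~\ref{thm:locus} and~\ref{thm:pointwise}. It does not depend on Section~\ref{sec:functors}.

\subsection*{Notation and conventions}

Unadorned tensor products are over $\Q_p$. We write $K_0$ for the maximal unramified subfield of $K$, $\chi$ for the cyclotomic character, $H_K=\ker\chi$, $\Gamma_K=\Gal_K/H_K$, and $K_n=K(\mu_{p^n})$ for $n\geq1$. The weight of $\chi$ is $-1$. Period rings are those of~\cite{berger}. As in~\cite{bel}, the ring $\B_\ast$ for $\ast=\cris$ is $\B_{\max}$, and $\B_{\st}$ is a polynomial ring over $\B_{\max}$. Each period ring is a rising union of Fr\'echet spaces, obtained by bounding the powers of $t^{\pm1}$ (for $\B_{\HT}$), the order of the pole, the degree in the logarithm, or the radius. Completed tensor products are formed on these pieces. A subscript $x$ denotes specialization at an artinian point $x$.

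\section{Preliminaries}\label{sec:prelim}

\subsection{Rigid geometry}

For a Fr\'echet space $W$, let $c_0(I,W)$ be the space of families $(w_i)_{i\in I}$ tending to $0$. Every $\Q_p$-Banach space $M$ is isomorphic to some $c_0(I,\Q_p)$, and likewise over $K$ \cite[Proposition 10.1]{schneider}. Then $W\hotimes M=c_0(I,W)$. Hence $W\mapsto W\hotimes M$ preserves injections, and it commutes with taking invariants under a group acting on $W$ alone. In particular, $(\B_\ast\hotimes A)^{\Gal_K}=F\otimes A$.

Call a set $Z$ of artinian points of $A$ \emph{dense} if $\bigcap_{x\in Z}\ker x=0$. The set of all artinian points is dense, by Krull's intersection theorem.

\begin{lemma}\label{lem:test}
Let $Z$ be dense, let $M$ be a finite projective $A$-module, and let $W'$ be a closed subspace of a Fr\'echet space $W$. If $y\in W\hotimes M$ and $y_x\in W'\otimes M_x$ for all $x\in Z$, then $y\in W'\hotimes M$. In particular, $y=0$ if all the $y_x$ vanish.
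\end{lemma}

\begin{proof}
Write $y=(y_i)\in c_0(I,W)$. Let $\mu$ be a continuous linear form on $W$ which kills $W'$. The element $(\mu\otimes1)(y)$ of $M$ vanishes at every $x\in Z$, so it is zero because $M$ is projective. Thus $\mu(y_i)=0$ for all $i$ and $\mu$, and $y_i\in W'$ by the Hahn--Banach theorem.
\end{proof}

The next lemma combines two standard facts: a relatively compact map of affinoids is finite, and a finite monomorphism is a closed immersion.

\begin{lemma}\label{lem:closed}
Let $R$ be a quotient of $A\langle Y_1,\dots,Y_n\rangle$. Suppose that
\begin{enumerate}
\item $|Y_j|\le|p|$ at every closed point of $\Sp(R)$, for all $j$, and
\item two artinian points $R\to B$ which agree on $A$ are equal.
\end{enumerate}
Then $A\to R$ is surjective.
\end{lemma}

\begin{proof}
By (1), the $Y_j$ are topologically nilpotent in $R$ \cite[6.2.3]{bgr}. Let $A_0$ be the unit ball of $A$. The image $R_0$ of $A_0\langle Y_1,\dots,Y_n\rangle$ in $R$ is open and bounded, so $Y_j^r\in pR_0$ for some $r$ and all $j$. Hence $R_0=M+pR_0$, where $M$ is the $A_0$-span of the monomials with all exponents less than $r$. Iterating, and using that $A_0$ is complete, we get $R_0=M$. So $R$ is finite over $A$.

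Let $\mathfrak m\subset A$ be a maximal ideal, and put $\kappa=A/\mathfrak m$ and $B=R/\mathfrak mR$. By (2), the two maps $R\to B\otimes_\kappa B$ coincide, so $\dim_\kappa B\le1$. Thus $\kappa\to B$ is surjective for every $\mathfrak m$, and Nakayama's lemma applies.
\end{proof}

\subsection{Admissible families}

\begin{definition}
The family $V$ is \emph{$\B_\ast$-admissible} if $\D_\ast(V)$ is finite projective over $F\otimes A$ and $\alpha_V$ is an isomorphism.
\end{definition}

This property clearly passes to direct summands and to twists by powers of $\chi$.

\begin{lemma}\label{lem:formal}
Suppose that $V$ is $\B_\ast$-admissible. Then $\D_\ast(V)$ has rank $d$. For every map of affinoid algebras $A\to A'$, the family $V\otimes_AA'$ is $\B_\ast$-admissible and $\D_\ast(V\otimes_AA')=\D_\ast(V)\otimes_AA'$. For the dual family, $\D_\ast(V^\vee)=\D_\ast(V)^\vee$ and $\alpha_{V^\vee}$ is the inverse transpose of $\alpha_V$.
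\end{lemma}

\begin{proof}
The rank is locally constant, and the injection $F\otimes A\to\B_\ast\hotimes A$ kills no non-zero idempotent, so the rank is $d$. Extending scalars in $\alpha_V$ gives an equivariant isomorphism
\[
(\B_\ast\hotimes A')\otimes_{F\otimes A}\D_\ast(V)\cong\B_\ast\hotimes(V\otimes_AA').
\]
Since $\D_\ast(V)$ is finite projective, the invariants of the left side are $\D_\ast(V)\otimes_AA'$. For the last assertion, dualize $\alpha_V$ and take invariants in the same way.
\end{proof}

\section{Frobenius equations}\label{sec:frob}

\subsection{Overview}

Let $\pi$ be a uniformizer of $K$, let $\widetilde\pi$ be a compatible system of $p$-power roots of $\pi$, and let $q=p^f$ be the order of the residue field of $K$. Put
\[
\Lambda=\OO_K\otimes_{\OO_{K_0}}\widetilde{\mathbf A}^+,\qquad T=[\widetilde\pi]/\pi-1,\qquad \ell=\log(1+T),
\]
where $\widetilde{\mathbf A}^+=W(\OO_{\C}^\flat)$. We recall the standard description of the period rings in these terms \cite{fontaine,colmez}. The map $\theta:\Lambda\to\OO_{\C}$ is surjective with kernel $\pi T\Lambda$, and $T$ is a uniformizer of $\B_{\dR}^+$. Choose the branch $\log\pi=0$, which embeds $K\otimes_{K_0}\B_{\st}$ in $\B_{\dR}$. Then $K\otimes_{K_0}\B_{\max}^+$ is the Banach algebra with unit ball
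\[
\Lambda_{\max}=\Bigl\{\sum_{r\ge0}\lambda_rT^r:\lambda_r\in\Lambda,\ \lambda_r\to0\text{ $p$-adically}\Bigr\},
\]
and $\B_{\st}^+$ is the polynomial ring $\B_{\max}^+[\ell]$. The $K$-linear Frobenius $\Phi=1\otimes\varphi^f$ commutes with $\Gal_K$, preserves $\Lambda$, and satisfies
\[
\Phi(1+T)=\pi^{q-1}(1+T)^q,\qquad\Phi(\ell)=q\ell.
\]

Fix an integer $m\ge0$, and let
\[
E=\bigoplus_{i=0}^m(K\otimes_{K_0}\B_{\max}^+)\,\ell^i\subset\B_{\dR}^+
\]
be the Banach space with unit ball $\bigoplus_i\Lambda_{\max}\ell^i$. It is stable under $\Gal_K$ and $\Phi$, and $\|\Phi\|\le1$. It is not closed in $\B_{\dR}^+$, so Lemma~\ref{lem:test} does not apply to it. For solutions of a Frobenius equation, the conclusion of that lemma holds nonetheless.

\begin{prop}\label{prop:frob}
Let $Z$ be a dense set of artinian points of an affinoid algebra $R$, let $M$ be a finite projective $R$-module, and let $P\in R[X]$ satisfy $P(0)=1$. Let $y\in\B_{\dR}^+\hotimes M$. Suppose that $y_x\in E\otimes M_x$ and $P_x(\Phi)y_x=0$ for all $x\in Z$. Then $y\in E\hotimes M$ and $P(\Phi)y=0$.
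\end{prop}

\subsection{Recovering a solution from a truncation}

Frobenius improves convergence, so an element in its image is nearly determined by its class modulo a large power of $t$. The proof is a compactness argument, as for Ehrling's lemma in real analysis.

\begin{lemma}\label{lem:approx}
For every $\varepsilon>0$ there is a continuous $K$-linear map $\sigma:\B_{\dR}^+\to E$ such that the operator $(1-\sigma)\Phi$ on $E$ has norm at most $\varepsilon$.
\end{lemma}

\begin{proof}
Choose elements $(e_j)_{j\in J}$ of $\Lambda$ lifting a basis of $\OO_{\C}/\pi$ over $\OO_K/\pi$. The $\theta(e_j)$ identify $\OO_{\C}$ with $c_0(J,\OO_K)$. By induction on $k$, the map $(f_j)\mapsto\sum_je_jf_j(T)$ is an isomorphism of Banach spaces
\[
c_0(J,K[T]/T^k)\cong\B_{\dR}^+/t^k.
\]
So every element of $\B_{\dR}^+$ has coordinates $f_j\in K[\![T]\!]$. Repeated division by $\pi T$ shows that the coordinates of an element of $\Lambda$ lie in $\OO_K[\![\pi T]\!]$. They tend to $0$ modulo each $T^k$, hence also in $K\langle T\rangle$. It follows that $\Lambda_{\max}=c_0(J,\OO_K\langle T\rangle)$, and so
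\[
E=c_0(J,E_0),\qquad\text{where }E_0=\bigoplus_{i=0}^mK\langle T\rangle\ell^i\subset K[\![T]\!].
\]

Let $\Omega_0$ be the set of series $\sum u_rT^r\in K[\![T]\!]$ with $|u_r|\le|\pi|^{r/2}$ for all $r$. It is a compact subring of $K\langle T\rangle$. It contains $\OO_K[\![\pi T]\!]$, and it contains $\Phi(T)$ because $q-1\ge q/2$. So the coordinates of any element $\sum\Phi(\lambda_r)\Phi(T)^r$ of $\Phi(\Lambda_{\max})$ lie in $\Omega_0$. Therefore, for $z$ in the unit ball of $E$, all coordinates of $\Phi(z)$ lie in the compact $\OO_K$-module $\Omega=\bigoplus_{i=0}^m\Omega_0\ell^i\subset E_0$.

The kernels of the truncations $\tau_k:E_0\to K[T]/T^k$ are closed and decrease to $0$. We can therefore fix $k$ such that $\ker\tau_k$ misses the compact set $\{\omega\in\Omega:|\omega|>\varepsilon\}$. The $\OO_K$-module $\tau_k(\Omega)$ is bounded in a finite-dimensional space, so it is finite free. Choose an $\OO_K$-linear section $\tau_k(\Omega)\to\Omega$ of $\tau_k$, and extend it to a $K$-linear map $\sigma_0:K[T]/T^k\to E_0$. For $\omega\in\Omega$, the element $\omega-\sigma_0\tau_k(\omega)$ lies in $\Omega\cap\ker\tau_k$, so it has norm at most $\varepsilon$. Define $\sigma$ by reducing modulo $t^k$ and applying $\sigma_0$ to each coordinate.
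\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frob}]
Write $P(X)=1-XQ(X)$. By Lemma~\ref{lem:approx}, we can choose $\sigma$ so that
\[
u=(1-\sigma)\Phi\,Q(\Phi)
\]
has norm less than $1$ in the Banach algebra $\End(E)\hotimes R$, where $\End(E)$ is the algebra of bounded operators. Then $1-u$ is invertible, and hence so is each $1-u_x$. Put
\[
z=(1-u)^{-1}\sigma(y)\in E\hotimes M.
\]
For $x\in Z$ we have $\Phi Q_x(\Phi)y_x=y_x$, so $u_xy_x=y_x-\sigma(y_x)$. That is, $(1-u_x)y_x=\sigma(y_x)$, whence $y_x=z_x$. Lemma~\ref{lem:test} now gives first $y=z$ and then $P(\Phi)y=0$.
\end{proof}

\section{The functors $\D_\ast(V)$}\label{sec:functors}

\subsection{Families of $(\varphi,\Gamma)$-modules}

The modules in Theorem~\ref{thm:functors} come from the following construction \cite[\S4.2]{bc}, \cite[Theorem 3.11]{kl}, which commutes with base change \cite[Theorem 2.2.17]{kpx}. Locally on $\Sp(A)$, and after a finite Galois extension of $K$, there is for $s\gg0$ an $H_K$-invariant basis $v_1,\dots,v_d$ of $\Bt_{\rig}^{\dagger,s}\hotimes V$ over $\Bt_{\rig}^{\dagger,s}\hotimes A$ whose span $\D_{\rig}^{\dagger,s}(V)$ over $\B_{\rig,K}^{\dagger,s}\hotimes A$ is a $(\varphi,\Gamma_K)$-module. Its span over $\B_{\log,K}^{\dagger,s}\hotimes A$ is $\D_{\log}^{\dagger,s}(V)$. Omitting $s$ means taking the union over $s$.

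For $n\gg0$, let $\iota_n:\Bt_{\rig}^{\dagger,s}\to\B_{\dR}^+$ be the map induced by $\varphi^{-n}$. The span of the $\iota_n(v_j)$ over $(K_n\otimes A)[\![t]\!]$ is $\D_{\dif}^{K_n,+}(V)$. Inverting $t$ gives $\D_{\dif}^{K_n}(V)$, and reducing modulo $t$ gives $\D_{\Sen}^{K_n}(V)$. Since $\iota_{n+1}\varphi=\iota_n$, increasing $n$ merely extends scalars.

In general, these modules are obtained by taking $H_K$-invariants and gluing. Both sides of each equality in Theorem~\ref{thm:functors} satisfy Galois descent. Both are also sheaves on $\Sp(A)$; for the left sides this follows from Tate's acyclicity theorem, as exact sequences of $\Q_p$-Banach spaces split. So we may assume that the basis $(v_j)$ exists.

\subsection{Hodge--Tate and de Rham periods}

As in~\cite{sen,bc,bel}, we use Tate's normalized traces \cite[\S3]{tate}. For $n\gg0$ they give a $\Gamma_K$-stable decomposition $\C^{H_K}=K_n\oplus X_n$ into closed $K_n$-subspaces, with $|z|\le c\,|\gamma_nz-z|$ for $z\in X_n$. Here $\gamma_n$ is a topological generator of $\Gamma_{K_n}$, and $c$ is independent of $n$.

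\begin{lemma}\label{lem:sen}
The following holds for $n\gg0$ and all $i\in\Z$. If $z\in t^i\C\hotimes V$ is fixed by $H_K$ and $(\gamma_n-1)z\in t^i\D_{\Sen}^{K_n}(V)$, then $z\in t^i\D_{\Sen}^{K_n}(V)$.
\end{lemma}

\begin{proof}
Fix a common basis $(w_j)$ of the $\D_{\Sen}^{K_n}(V)$ for $n\gg0$, and let $U_n$ be the matrix of $\gamma_n$. The coordinates of $z$ in the basis $(t^iw_j)$ lie in $\C^{H_K}\hotimes A$. Let $z'$ be the vector of their components in $X_n\hotimes A$. The hypothesis says that $z'=\chi(\gamma_n)^iU_n\gamma_n(z')$, so
\[
|z'|\le c\,|\gamma_nz'-z'|\le c\,\|1-\chi(\gamma_n)^iU_n\|\,|z'|.
\]
As $n\to\infty$, we have $\chi(\gamma_n)^iU_n\to1$ uniformly in $i$. So $z'=0$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functors}(1) and (2)]
The right sides are contained in the left sides, and (1) is immediate from Lemma~\ref{lem:sen}. Let $y\in\D_{\dR}(V)$. Suppose that $y=w+z$ with $w\in\D_{\dif}^{K_n}(V)$ and $z\in t^i\B_{\dR}^+\hotimes V$; this holds with $w=0$ for $i\ll0$. Then $z$ is fixed by $H_K$, and $(\gamma_n-1)z=(1-\gamma_n)w$ lies in
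\[
\D_{\dif}^{K_n}(V)\cap(t^i\B_{\dR}^+\hotimes V)=t^i\D_{\dif}^{K_n,+}(V).
\]
Apply Lemma~\ref{lem:sen} to $z$ modulo $t^{i+1}$. It lets us replace $i$ by $i+1$, after changing $w$ by an element of $t^i\D_{\dif}^{K_n,+}(V)$. In the $t$-adic limit we get $y\in\D_{\dif}^{K_n}(V)$.
\end{proof}

As observed in~\cite{bel}, finiteness follows. By (1), $\D_{\HT}(V)$ embeds in a sum of eigenspaces of $\gamma_n$ on the finite $A$-module $\D_{\Sen}^{K_n}(V)$, for distinct eigenvalues in $\Q_p$. So it is finite over $A$. Since $\gr\D_{\dR}(V)\subset\D_{\HT}(V)$, the filtration on $\D_{\dR}(V)$ has finitely many jumps, and $\D_{\dR}(V)$ is finite too.

\subsection{Semi-stable and crystalline periods}

\begin{lemma}\label{lem:bij}
The map $\varphi$ is bijective on $D=(\B_{\st}^+\hotimes V)^{\Gal_K}$.
\end{lemma}

\begin{proof}
It is injective because it is injective on $\B_{\st}^+$. The module $D\subset\D_{\dR}(V)$ is finite, so it lies in $W\hotimes V$ for some Banach piece $W$ of $\B_{\st}^+$. Write $W\hotimes V=c_0(I,V)$. The coordinate maps span a finite submodule of $\Hom_A(D,V)$, so finitely many of them already give an embedding $D\hookrightarrow V^r$.

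Let $\mathfrak m\subset A$ be maximal, and let $D_k$ be the kernel of $D\to W\otimes V/\mathfrak m^kV$. By the Artin--Rees lemma, $D_k\subset D\cap\mathfrak m^kV^r\subset\mathfrak mD$ for large $k$. Now $\varphi$ is injective, hence bijective, on the finite-dimensional space $D/D_k$. So it is surjective on $D/\mathfrak mD$ for every $\mathfrak m$, and therefore on $D$.
\end{proof}

We use the following facts from~\cite[\S\S2--3]{berger}, for $s\gg0$. None of them involves families.
\begin{enumerate}
\item[(a)] The Fr\'echet spaces $\Bt_{\rig}^+=\bigcap_r\varphi^r(\B_{\max}^+)$ and $\B_{\rig,K}^{\dagger,s}$ are closed subspaces of $\Bt_{\rig}^{\dagger,s}$, the first by the maximum principle. The same holds for the $\log$ versions in each bounded degree.
\item[(b)] We have $\Bt_{\log}^{\dagger,s}\cap\B_{\log,K}^\dagger[1/t]=\B_{\log,K}^{\dagger,s}$. (Apply the $\B_{\log,K}^\dagger$-linear retraction $(\Bt_{\log}^\dagger)^{H_K}\to\B_{\log,K}^\dagger$, denoted $R_0$ there, which preserves $s$.)
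\item[(c)] For a finite-dimensional representation $U$, by \cite[Proposition 3.4 and Th\'eor\`eme 3.6]{berger},
\[
(\Bt_{\log}^\dagger\otimes U)^{\Gal_K}=(\Bt_{\log}^+\otimes U)^{\Gal_K}\subset\D_{\log}^\dagger(U)[1/t].
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:functors}(3)]
It suffices to show that $D=\D_{\log}^\dagger(V)^{\Gamma_K}$, with $D$ as in Lemma~\ref{lem:bij}. Indeed, applying this to all cyclotomic twists of $V$ gives the semi-stable statement, and taking kernels of $N$ gives the crystalline one.

Let $y\in\D_{\log}^{\dagger,s}(V)^{\Gamma_K}$. By (c), $y_x\in\Bt_{\log}^+\otimes V_x$ for every artinian point $x$. By (a) and Lemma~\ref{lem:test}, $y\in\Bt_{\log}^+\hotimes V$, so $y\in D$.

Conversely, let $y\in D$. By Lemma~\ref{lem:bij}, $y$ lies in $\varphi^r(\B_{\st}^+\hotimes V)$ for all $r$, that is, in $\Bt_{\log}^+\hotimes V$. So $y=\sum z_jv_j$ with $z_j\in\Bt_{\log}^{\dagger,s}\hotimes A$. By (c) and (b), the specialization of $z_j$ at any artinian point $A\to B$ lies in $\B_{\log,K}^{\dagger,s}\otimes B$. By (a) and Lemma~\ref{lem:test}, $z_j\in\B_{\log,K}^{\dagger,s}\hotimes A$.
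\end{proof}

\section{$\B_\ast$-admissible loci}\label{sec:loci}

\subsection{Overview}

Theorems~\ref{thm:locus} and~\ref{thm:pointwise} both follow from one statement.

\begin{thm}\label{thm:dense}
If $A$ has a dense set $Z$ of good artinian points, then $V$ is $\B_\ast$-admissible and every artinian point of $A$ is good.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:locus} and~\ref{thm:pointwise}]
Let $A_\ast^{[a,b]}$ be the quotient of $A$ by the intersection of the kernels of all good points. The good points factor through it and are dense there, so all of its artinian points are good by Theorem~\ref{thm:dense}. This proves Theorem~\ref{thm:locus}. Since the set of all artinian points is dense, Theorem~\ref{thm:pointwise} follows from Theorem~\ref{thm:dense} and Lemma~\ref{lem:formal}.
\end{proof}

When $A$ is finite over $\Q_p$, the case $Z=\{\mathrm{id}\}$ shows that admissibility over $\Q_p$ implies admissibility over $A$. The converse is clear, so either notion may be used to define good points.

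We now prove Theorem~\ref{thm:dense}, and we assume its hypothesis from here on.

\subsection{Hodge--Tate and de Rham loci}

We use Sen's theorem for families \cite{sen88}, in the form of \cite[Proposition 4.1.2]{bc}: \emph{if $V$ is free, there are a finite Galois extension $L/K$ and a free $L\otimes A$-submodule $S\subset\C\hotimes V$, stable under $\Gal_L$ and fixed by $H_L$, such that $(\C\hotimes A)\otimes_{L\otimes A}S=\C\hotimes V$.} (The reference assumes a free stable lattice, which always exists for an open subgroup of $\Gal_K$.) Put $D_i=(t^i\C\hotimes V)^{\Gal_K}$.

\begin{prop}\label{prop:ht}
The family $V$ is Hodge--Tate, and $D_i=0$ for $i\notin[a,b]$.
\end{prop}

\begin{proof}
For the first assertion we may assume that $V$ is free, after adding a summand with trivial action and enlarging $[a,b]$ to contain $0$. Take $L$ and $S$ as above. After enlarging $L$, we have $\chi(\Gal_L)\subset1+2p\Z_p$, and $g\in\Gal_L$ acts on $S$ as $\exp(\log\chi(g)\cdot\Theta)$ for an $L\otimes A$-linear operator $\Theta$.

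For $x\in Z$, the operator $\Theta_x$ is the Sen operator~\cite{sen} of the Hodge--Tate representation $V_x$, so $\prod_{i=a}^b(\Theta_x+i)=0$. By density, $\prod_{i=a}^b(\Theta+i)=0$. Hence $S=\bigoplus_iS_i$, with $\Gal_L$ acting on $S_i$ by $\chi^{-i}$. The finite projective $L\otimes A$-module $S'=\bigoplus_it^iS_i$ is fixed by $\Gal_L$, and
\[
(\B_{\HT}\hotimes A)\otimes_{L\otimes A}S'=\B_{\HT}\hotimes V.
\]
Taking invariants gives $S'=(\B_{\HT}\hotimes V)^{\Gal_L}$, which is $L\otimes_K\D_{\HT}(V)$ by Galois descent. So $V$ is Hodge--Tate.

For the original $V$ and $i\notin[a,b]$, the projective module $D_i$ vanishes at every $x\in Z$ by Lemma~\ref{lem:formal}. It is therefore zero.
\end{proof}

By Lemma~\ref{lem:formal}, the weights at every artinian point now lie in $[a,b]$. By the same lemma, Theorem~\ref{thm:dense} will follow once we show that $V$ is $\B_\ast$-admissible.

\begin{prop}\label{prop:dr}
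If $\ast\in\{\dR,\st,\cris\}$, then $V$ is de Rham, and $\D_{\dR}(V)$ is contained in $t^a\B_{\dR}^+\hotimes V$.
\end{prop}

\begin{proof}
By Tate~\cite{tate}, $\mathrm H^1(\Gal_K,t^j\C)$ is zero for $j\ne0$ and has $K$-basis $\log\chi$ for $j=0$. By Proposition~\ref{prop:ht}, $t^k\C\hotimes V=\bigoplus_it^{k-i}\C\hotimes_KD_i$. In Banach bases of the $D_i$, a continuous cocycle with values in this space is a family of scalar cocycles tending to $0$. The open mapping theorem then shows that it is cohomologous to $\delta\log\chi$ for some $\delta\in D_k$.

Fix $i$, and put $W_k=t^i\B_{\dR}^+/t^k\B_{\dR}^+$ for $k>i$. We claim that every invariant $y\in W_k\hotimes V$ lifts to an invariant of $W_{k+1}\hotimes V$. By the previous paragraph, it has a lift $y'$ with $gy'-y'=\delta\log\chi(g)$ for all $g$, where $\delta\in D_k$. Let $x\in Z$. Since $V_x$ is de Rham, $t^i\B_{\dR}^+\otimes V_x$ is a direct sum of modules $t^r\B_{\dR}^+$, and invariants of quotients of $t^r\B_{\dR}^+$ lift to invariants. So $y_x$ has an invariant lift. Thus $\delta_x\log\chi$ is a coboundary, which forces $\delta_x=0$. By density $\delta=0$, proving the claim.

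Passing to the limit over $k$, we get $\gr^i\D_{\dR}(V)=D_i$ for all $i$. These modules are projective and vanish for $i\notin[a,b]$. Hence $\D_{\dR}(V)=\bigoplus_{i=a}^bD_i'$, where $D_i'\subset t^i\B_{\dR}^+\hotimes V$ maps isomorphically to $D_i$. The map
\[
\bigoplus_i(\B_{\dR}^+\hotimes A)\otimes_{K\otimes A}t^{-i}D_i'\longrightarrow\B_{\dR}^+\hotimes V
\]
is an isomorphism modulo $t$, by Proposition~\ref{prop:ht}. Both sides are finite projective over a $t$-adically complete ring, so it is an isomorphism. Inverting $t$ gives $\alpha_V$.
\end{proof}

\subsection{Semi-stable and crystalline loci}

Let $\ast\in\{\st,\cris\}$ and $h=b-a$. Form the space $E$ of Section~\ref{sec:frob} with $m=h$ if $\ast=\st$, and with $m=0$ if $\ast=\cris$. We first recall a classical fact about a single representation.

\begin{lemma}\label{lem:classical}
Let $U$ be a finite-dimensional $\B_\ast$-admissible representation with weights in $[0,h]$. Then $\D_{\dR}(U)=(E\otimes U)^{\Gal_K}$, and the eigenvalues of $\Phi$ on this space have absolute value at least $|q|^h$.
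\end{lemma}

\begin{proof}
The module $\D_{\st}(U)$ is weakly admissible, and $\D_{\dR}(U)=K\otimes_{K_0}\D_{\st}(U)$ \cite{fontaine2}. Apply weak admissibility to the subobject of smallest slope and the quotient of largest slope. This shows that the slopes of $\varphi$ lie in $[0,h]$, which bounds the eigenvalues. Since $N$ lowers slopes by $1$, it also gives $N^{m+1}=0$.

It remains to exclude poles. Suppose that $z\in\B_{\max}$ and $\varphi^r(z)\in\B_{\dR}^+$ for all $r\ge0$. Then $\varphi^3(z)\in\B_{\max}^+$, by \cite[Th\'eor\`eme 5.3.7]{fontaine} applied to $\varphi(z)$, which lies in Fontaine's crystalline ring. Now let $y=\sum y_i\ell^i\in\D_{\st}(U)$, with $y_i\in\B_{\max}\otimes U$. All the $N^j\varphi^r(y)$ lie in $\B_{\dR}^+\otimes U$, since the weights are non-negative. By descending induction on $i$, so do all the $\varphi^r(y_i)$. Hence $\varphi^3(y)\in E\otimes U$, and we are done because $\varphi$ is bijective on $\D_{\st}(U)$.
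\end{proof}

\begin{prop}\label{prop:st}
We have $\D_{\dR}(V)=K\otimes_{K_0}\D_\ast(V)$.
\end{prop}

\begin{proof}
After a twist, we may assume that $[a,b]=[0,h]$. It suffices to show that $\D_{\dR}(V)\subset E\hotimes V$. By Proposition~\ref{prop:dr} and Lemma~\ref{lem:formal}, $\D_{\dR}(V)$ lies in $\B_{\dR}^+\hotimes V$, is projective of rank $n=d[K:\Q_p]$ over $A$, and commutes with base change.

\emph{Adjoining the characteristic polynomial.}
For a good point $x:A\to B$, define $\beta_j(x)\in B$ by
\[
{\det}_B\bigl(1-X\Phi^{-1}\mid\D_{\dR}(V_x)\bigr)=1+\sum_{j=1}^n\beta_j(x)X^j.
\]
Put $\varpi=pq^{nh}$. By Lemma~\ref{lem:classical},
\begin{equation}\label{eq:bound}
|\varpi\beta_j(x)|\le|p|\quad\text{in every residue field of }B.
\end{equation}
So $x$ extends to a map $\widetilde x:A\langle Y_1,\dots,Y_n\rangle\to B$ with $\widetilde x(Y_j)=\varpi\beta_j(x)$. Set
\[
R=A\langle Y_1,\dots,Y_n\rangle\Big/\bigcap_{x\in Z}\ker\widetilde x,\qquad
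P(X)=1+\varpi^{-1}\sum_{j=1}^nY_jX^j\in R[X].
\]
The $\widetilde x$ form a dense set of artinian points of $R$. The map $A\to R$ is injective because $Z$ is dense.

\emph{The periods over $R$.}
Write $V_R=V\otimes_AR$, and let $y\in\D_{\dR}(V_R)$. For $x\in Z$, the specialization $y_{\widetilde x}$ lies in $E\otimes V_x$ by Lemma~\ref{lem:classical}. It is killed by $P_{\widetilde x}(\Phi)$ by the Cayley--Hamilton theorem. Proposition~\ref{prop:frob} therefore gives
\begin{equation}\label{eq:overR}
\D_{\dR}(V_R)=(E\hotimes V_R)^{\Gal_K},
\end{equation}
and $P(\Phi)=0$ on this module. As $P(0)=1$, the operator $\Phi$ is invertible on it. Moreover,
\begin{equation}\label{eq:det}
{\det}_R\bigl(1-X\Phi^{-1}\mid\D_{\dR}(V_R)\bigr)=P(X),
\end{equation}
since this identity holds at every $\widetilde x$.

\emph{Nothing has been adjoined.}
Let $x':R\to B$ be any artinian point, and let $x$ be its restriction to $A$. Specializing \eqref{eq:overR} shows that $\D_{\dR}(V_x)\subset E\otimes V_x$. Since $V_x$ is de Rham with weights in $[0,h]$, the point $x$ is good. Specializing \eqref{eq:det} now gives
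\[
x'(Y_j)=\varpi\beta_j(x).
\]
Thus $x'$ is determined by $x$, and by \eqref{eq:bound} we have $|Y_j|\le|p|$ at every closed point of $\Sp(R)$. By Lemma~\ref{lem:closed}, $A\to R$ is surjective. So $R=A$, and \eqref{eq:overR} is the desired conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The cases $\ast\in\{\HT,\dR\}$ are Propositions~\ref{prop:ht} and~\ref{prop:dr}. Let $\ast\in\{\st,\cris\}$. By Proposition~\ref{prop:st} and faithful flatness of $K$ over $K_0$, the module $\D_\ast(V)$ is finite projective over $K_0\otimes A$. The same proposition says that the de Rham comparison isomorphism of $V$ is defined over the subring
\[
\mathscr B=K\otimes_{K_0}(\B_\ast\hotimes A)\subset\B_{\dR}\hotimes A,
\]
where it is $K\otimes_{K_0}\alpha_V$. The family $V^\vee$ satisfies our hypothesis with the interval $[-b,-a]$, because $V_x^\vee\subset\Hom_{\Q_p}(V_x,B)$ for $x:A\to B$. So its de Rham comparison isomorphism is also defined over $\mathscr B$. By Lemma~\ref{lem:formal}, the transpose of the latter is inverse to $K\otimes_{K_0}\alpha_V$. Hence $\alpha_V$ is an isomorphism.
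\end{proof}

\begin{remark}
The monodromy theorem for families, an intermediate step in~\cite{bc,bel}, now follows from the one for a single representation~\cite{berger}. Suppose that $V$ is de Rham with weights in $[a,b]$. For a finite extension $L/K$, let $I_L\subset A$ be the ideal of the semi-stable locus of $V|_{\Gal_L}$. Given a maximal ideal $\mathfrak m$, choose $L$ over which $V/\mathfrak mV$ is semi-stable. A de Rham extension of semi-stable representations is semi-stable \cite[\S6]{berger}, so all the $V/\mathfrak m^kV$ are semi-stable over $L$. Thus $I_L\subset\bigcap_k\mathfrak m^k$, and $I_L$ vanishes near $\mathfrak m$. Since $\Spec(A)$ is quasi-compact and $I_L$ shrinks as $L$ grows, $I_L=0$ for some $L$.
\end{remark}

\end{document}
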